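\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\HMF}{\operatorname{\mathbf{HMF}}}
\newcommand{\sing}{\operatorname{\mathbf{D_{sg}}}}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Thick subcategories and matrix factorizations]{Thick subcategories over complete intersections as categories of matrix factorizations}
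\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a thick subcategory of the singularity category of a complete local complete intersection is equivalent to a homotopy category of matrix factorizations precisely when its objects have complexity at most one. The factorizations can then be taken over a regular domain. The criterion fails for non-henselian rings. When the residue field is $\mathbb C$, every thick subcategory, of any complexity, is a category of matrix factorizations on a regular scheme.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a regular local ring and $x$ a nonzero element. By a theorem of Eisenbud \cite{Eisenbud}, the maximal Cohen--Macaulay modules over $S/(x)$ are the cokernels of the matrix factorizations of $x$. In the form given to it by Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov1}, the theorem identifies the singularity category $\sing(S/(x))$ with the homotopy category $\HMF(S,x)$ of these factorizations.

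For a complete intersection $R$ of codimension $c\ge2$, the category $\sing(R)$ is not two-periodic, and its descriptions use more general kinds of factorizations; see \cite{Orlov2,BW2,EP,Chen}. Bergh and Jorgensen kept the classical notion and passed to subcategories. Their main result \cite[Theorem 3.5]{BJ} says that the objects whose support varieties avoid a given hyperplane form a category $\HMF(S,x)$, where $S$ is a complete intersection of codimension $c-1$. There are many other thick subcategories, and Stevenson \cite{Stevenson} has classified them all. His classification, like those in \cite{Takahashi,Hirano}, describes each of them by a support condition. It does not say which of them are categories of \emph{all} factorizations of some element.

We settle this question for complete $R$, in any characteristic and for any residue field. Theorem \ref{Thm:main} states that a thick subcategory of $\sing(R)$ is equivalent to some $\HMF(S,x)$ if and only if its objects have complexity at most one, and that $S$ can then be chosen to be a \emph{regular} domain. So the categories of Bergh and Jorgensen, all their thick subcategories, and the category of all objects of complexity at most one are singularity categories of hypersurfaces. We also determine when $S$ can be regular local (Corollary \ref{Cor:local}), and show that the criterion is false for general non-henselian $R$ (Example \ref{Ex}). If one allows the factorizations on schemes used in \cite{BW2}, then complexity and completeness play no role: over the residue field $\mathbb C$, every thick subcategory is the category of all factorizations of a section of an ample line bundle on a regular scheme (Theorem \ref{Thm:all}). Unlike the ring in \cite{BJ}, our rings are not explicit, and in general they cannot be excellent.

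These results rest on a general one, Theorem \ref{Thm:descent}, which removes a support condition from a category of matrix factorizations by passing to a subring. The method of adjoining generic elements transfinitely, avoiding cosets of prime ideals, is due to Heitmann \cite{Heitmann1,Heitmann2}, who used it to construct isolated singularities with prescribed completion. From Heinzer, Rotthaus and Wiegand \cite{HRW} we take the idea of deducing noetherianity from flatness outside a closed set, and the towers of polynomial rings in Proposition \ref{Prop:enlarge}.

\section{Preliminaries}

Rings are commutative, regular rings are noetherian of finite Krull dimension, and equivalences are triangle equivalences. The residue field of a point $q$ is $k(q)$.

\subsection*{Matrix factorizations}

We write a matrix factorization of $x\in S$ as a finitely generated free $\mathbb Z/2$-graded $S$-module with an odd endomorphism $d$ such that $d^2=x$. The homotopy category $\HMF(S,x)$ is triangulated, and $\Sigma^2$ is its identity functor.

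More generally, let $X$ be a noetherian scheme with an affine morphism to a projective space $\PP^r_A$. Let $\cL=\cO_X(1)$ be the pullback of $\cO(1)$; it is ample. The affine open sets on which the homogeneous coordinates $T_i$ do not vanish are the \emph{charts} of $X$. A factorization of a section $w$ of $\cL$ is a pair of maps of vector bundles $\mathcal E_1\to\mathcal E_0\to\mathcal E_1(1)$ whose two compositions are $w$. As in \cite{BW1}, $\HMF(X,w)$ is the Verdier quotient of the naive homotopy category of factorizations by the locally contractible ones. Its morphisms are given by hypercohomology:
\begin{equation}\label{Eq:hom}
\Hom(E,F)=\mathbb H^0(X,\mathcal Hom(E,F)).
\end{equation}
For projective $X$ this is \cite[Theorem 4.2]{BW1}, and the argument extends as follows. Tensoring $E$ with the truncated Koszul complex on the $T_i^m$ gives maps $E_m\to E$ with locally contractible cones. The direct limit over $m$ of the groups of naive homotopy classes $E_m\to F$ is the \v Cech hypercohomology in \eqref{Eq:hom}. It vanishes for locally contractible $F$, and therefore computes the morphisms in the quotient.

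The case $r=0$ is that of an affine scheme with trivial $\cL$. Thus $\HMF(\Spec S,x)$ is the homotopy category of factorizations by finitely generated projective modules. Each of its objects $E$ is a summand of an object of $\HMF(S,x)$, because $E\oplus\Sigma E$ becomes free after adding a contractible factorization. The two categories therefore agree if $\HMF(S,x)$ is idempotent complete. They also agree if all finitely generated projective modules are stably free, as over a polynomial ring over a regular local ring. For $S$ regular and $x$ a non-zerodivisor, $\HMF(\Spec S,x)\simeq\sing(S/(x))$ by \cite[Theorem 2]{BW1}.

The \emph{support} $\Supp E$ is the closed set of points $q$ at which the stalk $E_q$ is not contractible. If $dh+hd\equiv1$ modulo the maximal ideal at $q$, then $dh+hd$ is a nullhomotopic automorphism of $E_q$. So the support can be tested on the fibres $E\otimes k(q)$, and it commutes with pullback. For $Z\subseteq X$ we write $\HMF_Z$ for the full subcategory of objects supported in $Z$. We shall use two facts.

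\begin{itemize}
\item[(S1)] Objects with disjoint supports are orthogonal. An object with disconnected support has a nontrivial idempotent endomorphism. Restriction to a chart is fully faithful on the objects supported in that chart.
\item[(S2)] Suppose that a derivation $D$ from $\cO_{X,q}$ to an extension field of $k(q)$ sends a local equation of $w$ to $1$. Then $q$ is not in the support of any factorization.
\end{itemize}
The first follows from \eqref{Eq:hom} and the Mayer--Vietoris sequence, since $\mathcal Hom(E,F)$ is exact outside $\Supp E\cap\Supp F$. For the second, differentiate $d^2=w$ to obtain $D(d)d+dD(d)=1$.

\subsection*{Complete intersections}

Throughout, $(Q,\n,k)$ is a regular local ring, $t_1,\dots,t_c$ is a regular sequence in $\n^2$ with $c\ge1$, and $R=Q/(t_1,\dots,t_c)$. Put $\omega=\sum t_iT_i$. By Orlov \cite{Orlov2} and Burke and Walker \cite[Theorem 1]{BW2}, there is a $Q$-linear equivalence
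\begin{equation}\label{Eq:OBW}
\sing(R)\simeq\HMF(\PP^{c-1}_Q,\omega),
\end{equation}
and both sides are equivalent to the singularity category of the zero scheme of $\omega$. Their theorem holds for any regular sequence in any regular ring.

Through \eqref{Eq:OBW}, an object $M$ of $\sing(R)$ has a support in $\PP^{c-1}_Q$. Its closed fibre, a closed subset of $\PP_k^{c-1}$, is the projectivized support variety of Avramov and Buchweitz \cite[Theorem 4]{BW2}; we call it the \emph{variety} of $M$. It includes the points that are not $k$-rational. By \cite{AB}, the variety is finite if and only if $M$ has \emph{complexity at most one}, that is, bounded Betti numbers. Moreover, if the varieties of $M$ and $N$ meet, then $\Hom(M,\Sigma^iN)\ne0$ for some $i$.

We also need Stevenson's classification \cite[Theorem 6.13 and Corollary 10.5]{Stevenson}.
\begin{itemize}
\item[(S3)] Consider $\HMF(\PP^{c-1}_Q,\omega)$, or $\HMF(\Spec S,x)$ with $S$ regular and $x$ a non-zerodivisor. Every thick subcategory has the form $\HMF_Z$, where $Z$ is the union of the supports of its objects.
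\end{itemize}
If $Q$ is henselian, then $\sing(R)$, being the stable category of maximal Cohen--Macaulay modules, is a Krull--Schmidt category. Its thick subcategories are then idempotent complete, so their essential images under fully faithful triangle functors are thick.

The first assertion below is a version of the connectedness theorem in \cite{Bergh}. The second uses \eqref{Eq:OBW} as a form of Kn\"orrer periodicity.

\begin{lemma}\label{Lem:embed}
Let $Q$ be henselian, and let $\cT\subseteq\sing(R)$ be a thick subcategory whose objects have complexity at most one. Then the variety of each indecomposable object of $\cT$ is a point. Moreover, there is a fully faithful $Q$-linear triangle functor $\cT\to\HMF(P,w)$, where $P$ is a polynomial ring over $Q$ in finitely many variables and the map $Q[x]\to P$, $x\mapsto w$, is flat.
\end{lemma}

\begin{proof}
The support of an object of $\cT$ is proper over $Q$ with finite closed fibre. It is therefore finite over $Q$, and hence a disjoint union of local schemes. For an indecomposable object it is local, by (S1). Sort the indecomposable objects according to the first chart containing the closed point of their support. That chart contains the whole support, and objects of different sorts have disjoint supports. By (S1), $\cT$ is a product of $c$ thick subcategories, and restriction embeds it in $\prod_{i=1}^c\sing(Q[Y]/(\omega_i))$. Here each chart is identified with the spectrum of $Q[Y]=Q[Y_1,\dots,Y_{c-1}]$, and $\omega_i=\omega/T_i$.

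Let $A=Q[Y][e_1,\dots,e_c]$ and $g_i=e_i^2-e_i$. Then $A/(g_1,\dots,g_c)$ is a product of $2^c$ copies of $Q[Y]$. Choose $g_0\in A$ with components $\omega_1,\dots,\omega_c,1,\dots,1$. The sequence $g_1,\dots,g_c,g_0$ is regular, with quotient ring $\prod_iQ[Y]/(\omega_i)$. Applying \eqref{Eq:OBW} to it embeds $\cT$ in $\HMF(\PP^c_A,\sum_{i=0}^c g_iT_i)$.

Every object of this category is supported in the chart $T_0\ne0$. Indeed, suppose that a point of a support has $T_0=0$ and $T_i\ne0$. By (S2), the derivatives of the local equation with respect to $e_i$ and the $T_j/T_i$ vanish there. This gives $2e_i=1$ and $g_j=0$ for $j\ne i$. The equation itself also vanishes, so $g_i=0$, which contradicts $(2e_i-1)^2=1+4g_i$.

By (S1) we may now take $P=A[v_1,\dots,v_c]$ and $w=g_0+\sum g_iv_i$. As a $Q[x]$-algebra, $P$ is the quotient of a polynomial ring by $w-x$. This polynomial has a unit coefficient, so $P$ is flat over $Q[x]$.
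\end{proof}

\subsection*{General position}

Let $\kappa$ be an uncountable cardinal and $U$ a subset of a scheme $X$. A set $\Gamma$ of units of $\cO(X)$ is \emph{$\kappa$-large over $U$} if, given fewer than $\kappa$ pairs $(q_i,b_i)$ with $q_i\in U$ and $b_i\in k(q_i)$, there is $y\in\Gamma$ with $y(q_i)\ne b_i$ for all $i$. For instance, if $k$ is uncountable, a set of representatives in $Q$ for $k^\times$ is $|k|$-large over every $Q$-scheme, because its differences are units. The next lemma is a variant of the avoidance lemmas in \cite{Heitmann1}.

\begin{lemma}\label{Lem:large}
Let $B$ be a noetherian ring, complete with respect to an ideal $\fa$. Let $\Delta\subseteq B$ be a set of at least two elements, any two of which differ by a unit. Then $1+\fa$ is $|\Delta|^{\aleph_0}$-large over $\Spec B\setminus V(\fa)$.
\end{lemma}

\begin{proof}
Write $\fa=(a_1,\dots,a_n)$. We construct $y=1+\sum a_jz_j$ by choosing $z_n,\dots,z_1$ in this order. When choosing $z_j$, consider the given pairs whose prime contains $a_1,\dots,a_{j-1}$ but not $a_j$. Each of them excludes one value of $z_j$ at its prime. The series $\sum_i\delta_ia_j^i$ with $\delta_i\in\Delta$ have pairwise distinct values at such a prime, since two of them differ by a unit times a power of $a_j$. So one of these series is not excluded.
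\end{proof}

\begin{lemma}\label{Lem:generic}
Let $X$ be noetherian, let $U\subseteq X$ be closed under generalization, and let $\Gamma$ be $\kappa$-large over $U$. Let $W$ be a scheme covered by finitely many spectra of rings of cardinality less than $\kappa$. Suppose we are given a morphism $f\colon X\to W$ which is flat at the points of $U$, a morphism $W'\to W$ of finite presentation, and an $X$-morphism
$$\sigma\colon\mathbb G_{m,X}^N\to W'\times_WX$$
which is smooth at all points over $U$. Then for some $y\in\Gamma^N$ the lift $f'\colon X\to W'$ of $f$ defined by $\sigma(y)$ is flat at the points of $U$. Moreover, $W'\to W$ is smooth at the points of $f'(U)$.
\end{lemma}

\begin{proof}
The composite $h\colon\mathbb G^N_{m,X}\to W'$ is flat at the points over $U$. By induction, it suffices to find $y_N\in\Gamma$ such that this remains true on the subscheme where the last coordinate $Y_N$ equals $y_N$.

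Cover $W'$ by finitely many open sets $\Spec A_i$ with $|A_i|<\kappa$. For every finitely generated ideal $J$ of some $A_i$, take those associated points of the noetherian scheme $h^{-1}(\Spec A_i/J)$ which lie over $U$. This gives fewer than $\kappa$ points. If such a point lies over $q$, then $Y_N-y_N$ vanishes there for at most one value of $y_N(q)$. So we can choose $y_N$ such that it vanishes at none of them. Let $O$ be the local ring of $\mathbb G^N_{m,X}$ at a point over $U$ which maps to $\Spec A_i$. Then $Y_N-y_N$ is a non-zerodivisor on every $O/JO$, including $O$. Since $O$ is flat over $A_i$, we get $\Tor_1^{A_i}(A_i/J,O/(Y_N-y_N))=0$ for all $J$, as required.

Since $\sigma$ and $\mathbb G^N_{m,X}\to X$ are smooth at the points over $U$, the projection $W'\times_WX\to X$ is smooth at their images. Smoothness at a point descends along a base change that is flat there \cite[17.7]{EGA}, which proves the last claim.
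\end{proof}

The big cell of $\mathrm{GL}_n$ contains an open subscheme isomorphic to $\mathbb G_m^{n^2}$. So the lemma also produces a lift $f'$ when the source of $\sigma$ is a product of general linear groups.

\begin{lemma}\label{Lem:flat}
Let $S\to P$ be a ring homomorphism, $\p$ a prime of $P$, and $a_1,\dots,a_n\in S$. Suppose that $K\to K\otimes_SP$ is a quasi-isomorphism whenever $K$ is the Koszul complex on $a_1^j,\dots,a_n^j$ with $j\ge1$. If each $P_\p[1/a_i]$ is flat over $S$, then so is $P_\p$.
\end{lemma}

\begin{proof}
The complex $C=(S\to\bigoplus S[1/a_i]\to\cdots)$, with $S$ in degree zero, is a direct limit of shifts of these Koszul complexes. Hence $C\to C\otimes P$ is a quasi-isomorphism. Let $M$ be an $S$-module. Then $C\otimes(M\otimes^{\mathbf L}P)\simeq C\otimes M$ has no negative cohomology. Localizing, the same holds for $C\otimes N$, where $N=M\otimes^{\mathbf L}P_\p$. By assumption, $C^{\ge1}\otimes N$ has cohomology only in positive degrees. The triangle $C^{\ge1}\otimes N\to C\otimes N\to N$ now shows that $N$ has no negative cohomology.
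\end{proof}

Finally, every infinite subset of a noetherian ring $P$ lies in a subring of the same cardinality over which $P$ is faithfully flat. To see this, start with the subring it generates. For each linear equation over this subring which is solvable in $P$, adjoin a solution, together with generators for the solutions of the homogeneous equation. Repeat countably often, and apply the equational criterion for flatness.

\section{Equivalences}

We begin with the general result. Until Theorem \ref{Thm:descent} is proved, we fix the following data.

\begin{itemize}
\item[(H1)] A connected noetherian scheme $X$ with an affine morphism to $\PP^r_A$, where $A$ is a countable ring, and a section $w$ of $\cL$. Let $X_0$ be the total space of $\cO(1)$ over $\PP^r_A$, with tautological section $x$. We assume that the morphism $X\to X_0$ defined by $w$ is flat.
\item[(H2)] A specialization closed subset $Z\ne X$, with complement $U$.
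\item[(H3)] An uncountable cardinal $\kappa$ such that the rings of the charts of $X$ have at most $\kappa$ elements, and a set $\Gamma$ of units which is $\kappa$-large over $U$.
\end{itemize}
For $r=0$ and $X=\Spec P$, the assumption in (H1) is that $A[x]\to P$, $x\mapsto w$, is flat.

A \emph{stage} is a factorization $X\to W\to X_0$ in which $W$ is affine over $X_0$, the rings of the charts of $W$ have fewer than $\kappa$ elements, and $X\to W$ is flat at the points of $U$. An \emph{extension} of this stage is a stage $X\to W'\to W\to X_0$ such that $W'\to W$ is smooth at the image of $U$, and the rings of the charts have no larger infinite cardinality than before.

\begin{lemma}\label{Lem:tasks}
Each of the following tasks over a stage $W$ can be carried out in an extension $W'$.
\begin{enumerate}
\item[(a)] Given $p\in Z$, find finitely many sections of some $\cO_{W'}(m)$ whose common zero set in $X$ is the closure of $p$.
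\item[(b)] Let $C_2\to C_1\to C_0$ be a complex of vector bundles on $W$ with exact fibres at the points of $U$, such that the pullback of $C_2$ to $X$ is globally generated. Given sections $b$ of $C_0$ over $W$ and $z$ of $C_1$ over $X$ with $\partial z=b$, find a section $z'$ of $C_1$ over $W'$ such that $\partial z'=b$ and $z'-z$ is a boundary over $X$.
\item[(c)] Let $E$ be a factorization of $w$, supported in $Z$, whose two bundles have powers of $\cL$ as determinants. Find a factorization of $x$ on $W'$, free if $E$ is free, whose pullback is strictly isomorphic to $E$.
\item[(d)] Find a function on $W'$ whose pullback is an element of $\Gamma$ not coming from $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we specify $W'$ and $\sigma$, and apply Lemma \ref{Lem:generic}.

(a) Choose a column $a$ of $n$ sections of some $\cL^m$ with the required zero set. Let $W'$ be the total space of $\cO_W(m)^n$, and put $\sigma(g)=ga$ for $g\in\mathrm{GL}_n$. This map is smooth over $U$, where $a$ does not vanish.

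(b) Let $W'$ be the subscheme of the total space of $C_1$ defined by $\partial z'=b$. Choose sections $e_1,\dots,e_N$ generating the pullback of $C_2$, and put $\sigma(Y)=z+\sum Y_j\partial e_j$. Over the local ring of a point of $U$, the complex is split exact at $C_1$. There $W'\times_WX$ is the translate by $z$ of the subbundle $\partial C_2$, so $\sigma$ is smooth.

(c) After twisting $E$, we may choose surjections $\pi_i\colon\cO_X^{N_i}\to\mathcal E_i$ and isomorphisms $\delta_i\colon\det\mathcal E_i\to\cO_X(m_i)$ for $i=0,1$. If $E$ is free, we do not twist, and we take the $\pi_i$ bijective. Let $W'$ be the $W$-scheme parametrizing triples $(F,\pi',\delta')$ of the same kind, where $F$ is a factorization of $x$ with the same ranks as $E$. To construct it, note that a pair $(\pi_i',\delta_i')$ is the same as a nowhere vanishing vector of sections of $\cO(m_i)$ satisfying the Pl\"ucker relations. Over the scheme of these vectors, the possible differentials of $F$ form a closed subscheme of a vector bundle. So $W'$ is quasi-affine and of finite presentation over $W$. Put
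$$\sigma(g,\lambda)=(E,\pi g,\lambda\delta),\qquad(g,\lambda)\in\mathrm{GL}_{N_0}\times\mathrm{GL}_{N_1}\times\mathbb G_m^2.$$

We check the infinitesimal criterion for smoothness over $q\in U$. Let $O$ be a local $\cO_{X,q}$-algebra with an ideal $I$ of square zero. Let $(F,\pi',\delta')$ be a triple over $O$ whose reduction is $\sigma(\bar g,\bar\lambda)$. Lift the resulting identification of the underlying modules of $F$ and $E$ to $O$. The differential of $F$ is then $d+e$, where $e$ has entries in $I$ and $de+ed=0$. Since $E_q$ is contractible, $e=dh-hd$ for an even matrix $h$ with entries in $I$. Conjugating by $1+h$, we may assume that $F=E\otimes O$. As the $\pi_i$ are surjective, $\bar g$ has a lift $g$ with $\pi'=\pi g$. Also $\delta'=\lambda\delta$ for a lift $\lambda$ of $\bar\lambda$. Hence $\sigma$ is smooth over $U$.

After applying Lemma \ref{Lem:generic}, we replace $W'$ by its affine hull over $W$, which contains it as an open subscheme.

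(d) Take $W'=\mathbb G_{m,W}$ and let $\sigma$ be the identity. Since $U\ne\emptyset$, the set $\Gamma$ remains $\kappa$-large when the elements coming from $W$ are removed.
\end{proof}

We now construct stages $X_\alpha$ for $\alpha<\kappa$, starting from $X_0$. Up to isomorphism there are at most $\kappa$ tasks over each stage; list them, with repetitions, by $\kappa$. Fix a map $\kappa\to\kappa\times\kappa$ all of whose fibres have cardinality $\kappa$. If $\alpha\mapsto(\beta,\gamma)$ with $\beta\le\alpha$, let $X_{\alpha+1}$ be an extension of $X_\alpha$ carrying out the pullback of the $\gamma$th task over $X_\beta$. Otherwise put $X_{\alpha+1}=X_\alpha$. At limit ordinals take inverse limits. These are again stages: flatness passes to direct limits of base rings, and the rings of the charts of $X_\alpha$ have at most $|\alpha|+\aleph_0$ elements.

Let $X'=\varprojlim X_\alpha$, with the induced affine morphism $f\colon X\to X'$. It is flat at the points of $U$. The data of a task over $X'$ are of finite presentation and so come from some $X_\beta$. Hence all tasks of types (a), (b) and (c) over $X'$ can be carried out in $X'$ itself.

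\begin{proposition}\label{Prop:flat}
The morphism $f$ is faithfully flat; in particular $X'$ is noetherian. If $\mathcal M$ is a coherent sheaf on $X'$ and $f^*\mathcal M$ is supported in $Z$, then $\mathcal M\to f_*f^*\mathcal M$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $C$ be a complex of vector bundles on $X'$ with exact fibres at the points of $U$. We claim that $C\to f_*f^*C$ is a quasi-isomorphism. Over the chart $T_i\ne0$, let $b$ be a section of $C_{n-1}$ and $z$ a section of $f^*C_n$ with $\partial z=b$. For large $m$, the sections $T_i^mb$ and $T_i^mz$ extend to global sections satisfying the same equation, and $f^*C_{n+1}(m)$ is globally generated. Task (b) gives a section $z'$ of $C_n$ over the chart such that $\partial z'=b$ and $z'-z$ is a boundary. This proves injectivity on homology, and the case $b=0$ proves surjectivity.

Suppose that $f$ is not flat. Choose a point $p$ at which it is not flat, but such that it is flat at all proper generalizations of $p$. Then $p\in Z$, and task (a) gives sections $a_1,\dots,a_n$ on $X'$ cutting out the closure of $p$. The claim applies to the Koszul complexes on their powers. By Lemma \ref{Lem:flat}, $f$ is flat at $p$, a contradiction.

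Let $\mathcal I\subseteq\cO_{X'}$ be an ideal of finite type with $f^{-1}V(\mathcal I)\subseteq Z$. Apply the claim to the Koszul complex on finitely many global generators of some $\mathcal I(m)$. In degree zero it says that $f$ is an isomorphism over the closed subscheme $V(\mathcal I)$. If a closed point of $X'$ were not in the image of $f$, then its ideal would contain such an $\mathcal I$ with $f^{-1}V(\mathcal I)=\emptyset$, which is impossible. So $f$ is faithfully flat, and $X'$ is noetherian. The last assertion follows by taking for $\mathcal I$ the annihilator of $\mathcal M$.
\end{proof}

\begin{theorem}\label{Thm:descent}
Assume \emph{(H1)--(H3)}. The faithfully flat affine morphism $f\colon X\to X'$ has the following properties.
\begin{enumerate}
\item For each $q\in U$, some derivation $\cO_{X',f(q)}\to k(q)$ sends a local equation of $x$ to $1$.
\item Pullback is a fully faithful functor $\HMF(X',x)\to\HMF_Z(X,w)$. Every factorization as in \emph{Lemma \ref{Lem:tasks}(c)} is strictly isomorphic to a pullback, and to the pullback of a free factorization if it is free.
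\item There are $\kappa$ elements of $\Gamma$ which are functions on $X'$.
\end{enumerate}
In particular, if $r=0$ and $X=\Spec P$, then $P$ is faithfully flat over a subring $S\supseteq A[w]$ for which base change is an equivalence
$$\HMF(S,w)\simeq\HMF_Z(P,w).$$
\end{theorem}

\begin{proof}
On a chart of $X_0$, the local equation $x/T_i$ is a variable, and we take the corresponding partial derivative. A derivation with values in $k(q)$ extends along smooth maps and to direct limits. This proves (1). By (S2), all pullbacks of factorizations are then supported in $Z$. So Proposition \ref{Prop:flat} applies to the cohomology sheaves of $\mathcal Hom(E,F)$, for any $E$ and $F$ on $X'$. As $f$ is flat and affine, \eqref{Eq:hom} shows that pullback is fully faithful. The remaining assertions come from tasks (c) and (d).
\end{proof}

By faithful flatness, $X'$ is regular and integral if $X$ is, and $\dim X'\le\dim X$.

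For a polynomial ring over $Q$, hypothesis (H3) can fail when $k$ is small. The next result supplies more units without changing the relevant closed points. We identify a maximal ideal $\m\in\Lambda$ with its extension to any algebra in which that extension is maximal.

\begin{proposition}\label{Prop:enlarge}
Let $P$ be a polynomial ring over $Q$ in $n\ge1$ variables, let $\Lambda$ be a nonempty set of maximal ideals containing $\n P$, and put $\mu=\max\{|k|,\aleph_1\}$. There is an $\n$-adically complete regular domain $P'$, flat over $P$, such that $P/\m=P'/\m P'$ for all $\m\in\Lambda$, the ring $P'/\n P'$ has cardinality $\mu$, and some set $\Gamma$ of $\mu$ units of $P'$ is $\mu$-large over $V(\n P')\setminus\Lambda$.
\end{proposition}

\begin{proof}
If $k$ is uncountable, let $P'$ be the $\n$-adic completion of $P$, and let $\Gamma\subseteq Q$ be a set of representatives for $k^\times$. From now on $k$ is countable. Put $A=P/\n P$. We first construct $A^+=P'/\n P'$.

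\emph{Step 1: two operations.} Consider countable flat $A$-algebras $C$ equipped with $A$-algebra maps $\rho_\m\colon C\to\widehat{A_\m}$ for $\m\in\Lambda$. For $g\in C$, let $g(\m)\in A/\m$ be the residue of $\rho_\m(g)$. Call $C$ \emph{good} if
\begin{itemize}
\item[(i)] each $\rho_\m$ is flat at all non-maximal primes of $\widehat{A_\m}$;
\item[(ii)] for each prime $\p\notin\Lambda$ of $A$ and each $g\in C\setminus\p C$, the zeros of $g$ in $\Lambda\cap V(\p)$ are not dense in $V(\p)$.
\end{itemize}
The ring $A$ is good, and so is a countable direct limit of good algebras. For good $C$, we claim that the $\rho_\m$ extend so as to make the following algebras $C'$ good.
\begin{itemize}
\item[(I)] $C'=C[Y_1,\dots,Y_s]$. If $f_1,\dots,f_s\in C$ have no common zero in $\Lambda$, we can also arrange that $\sum f_iY_i$ has no zero in $\Lambda$.
\item[(II)] Suppose that $C=C_0[Y]$. Let $\m_0=(a_1,\dots,a_s)\in\Lambda$, and choose $b\in A$ with $b(\m_0)=Y(\m_0)$. Take $C'=C_0[Y_1,\dots,Y_s]$, with $Y\mapsto b+\sum a_iY_i$.
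\end{itemize}

For $\m\in\Lambda$, different from $\m_0$ in case (II), the fibre $F_\m=\Spec(C'\otimes_CA/\m)$ is an affine space over $A/\m$. Enumerate $C'=\{g_1,g_2,\dots\}$, with $g_1=\sum f_iY_i$ in case (I). The restriction of $g_j$ to every $F_\m$ has degree at most some $d_j$, and in case (I) we can take $d_1=1$. If $\m$ is the $i$th element of $\Lambda$, consider the $g_j$ with $j\le i$ and $d_1+\dots+d_j<|A/\m|$ whose restriction to $F_\m$ is a nonzero polynomial. Their product has degree less than $|A/\m|$, so it is nonzero at some rational point $y_\m$ of $F_\m$. Only finitely many maximal ideals of $A$ have a residue field of size below a given integer. Thus, for each $g\in C'$ and all but finitely many $\m$, either $g|_{F_\m}=0$ or $g(y_\m)\ne0$. In case (I) we have $g_1(y_\m)\ne0$ for all $\m$.

Lift $y_\m$ to a vector $z$ over $\widehat{A_\m}$ defining an extension of $\rho_\m$. For $\m_0$ take any such vector, which exists by the choice of $b$. Let $e_1,\dots,e_N$ be the standard basis vectors in case (I), and the Koszul relations among the $a_i$ in case (II). The map $\sigma(G)=z+\sum(G_j-1)e_j$ is smooth over the punctured spectrum of $\widehat{A_\m}$. By Lemma \ref{Lem:large} with $\Delta=\{0,1\}$ and Lemma \ref{Lem:generic}, some choice of $G_j\in1+\m\widehat{A_\m}$ gives an extension satisfying (i). It has the same residues as $z$.

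To check (ii), let $g\in C'\setminus\p C'$. Put $a=1$ in case (I), and choose $a=a_i\notin\p$ in case (II). Then $C'[1/a]$ is a polynomial ring over $C[1/a]$. By flatness over $A$, we have $g\notin\p C'[1/a]$, so $g$ has a coefficient $h/a^m$ with $h\notin\p C$. If $a(\m)h(\m)\ne0$, then $g|_{F_\m}\ne0$. So all but finitely many zeros of $g$ are zeros of $a$ or of $h$, and (ii) follows.

\emph{Step 2: the ring $A^+$.} Let $C$ be good, and let $f_1,\dots,f_s$ be a row in $C$ with no common zero in $\Lambda$. Apply (I). Then run through a sequence in which every element of $\Lambda$ occurs infinitely often, and for each term apply (II) to all the current new variables. The limit is a good algebra $C\otimes_AD$, where $D$ is the direct limit of a sequence of polynomial rings over $A$, and $D/\m D=A/\m$ for all $\m\in\Lambda$.

Starting from $A$, iterate this to obtain good algebras $C_\xi$ for $\xi<\omega_1$. With the same bookkeeping as before, we treat every row without a common zero uncountably often. Let $A^+$ be the localization of $\varinjlim C_\xi$ at the elements with no zero in $\Lambda$.

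The ring $\varinjlim C_\xi$ is a direct limit of polynomial rings over $A$ in finitely many variables. The transition maps are injective modulo each prime $\p\notin\Lambda$ of $A$, by the last paragraph of Step 1. Hence $A^+$ is a domain, it is flat over $A$, and each $\p A^+$ is prime or the unit ideal. For $\m\in\Lambda$ we have $A^+/\m A^+=A/\m$. So Koszul homology on generators of an $\m$-primary ideal of $A$ is the same over $A$, $A^+$ and $\widehat{A_\m}$. By (i) and Lemma \ref{Lem:flat}, $\widehat{A_\m}$ is flat over $A^+$. It follows that the local ring of $A^+$ at $\m A^+$ is noetherian and regular of dimension $n$.

\emph{Step 3: $A^+$ is noetherian.} Let $I\subseteq A^+$ be an ideal. We show that for each closed set $F\subseteq\Spec A$ there is a finitely generated ideal $J\subseteq I$ which agrees with $I$ locally at every $\m\in\Lambda\cap F$. By noetherian induction we may assume that this holds for proper closed subsets of $F$, and that $F=V(\p)$ meets $\Lambda$, with $\p$ a prime not in $\Lambda$.

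The localization of $A^+$ at $\mathfrak P=\p A^+$ is noetherian, so we can choose a finitely generated $J\subseteq I$ with $J_{\mathfrak P}=I_{\mathfrak P}$. It is extended from an ideal $J_0$ in one of the above polynomial rings, say $E$. By generic freeness, there is $g\in E\setminus\p E$ such that $\operatorname{gr}_\p(E/J_0)[1/g]$ is free over $(E/\p E)[1/g]$. Moreover,
$$\Tor_1^E(E/\p E,A^+)=\Tor_1^A(A/\p,A^+)=0.$$
So each $(A^+/(J+\mathfrak P^j))[1/g]$ has a finite filtration whose quotients are projective over $(A^+/\mathfrak P)[1/g]$. Elements outside $\mathfrak P$ therefore act injectively on this module, and the image of $I$ in it is zero. By Krull's intersection theorem, $I$ and $J$ agree at all $\m\in\Lambda\cap F$ with $g(\m)\ne0$. By (ii), the other points of $\Lambda\cap F$ lie in a proper closed subset of $F$, and enlarging $J$ completes the induction.

Take $F=\Spec A$. If $I$ lies in no $\m A^+$ with $\m\in\Lambda$, then the generators of $J$ have no common zero, so $J$ contains a unit by construction. Thus the $\m A^+$ are all the maximal ideals of $A^+$. Consequently $I=J$ for every $I$, and $A^+$ is a regular domain.

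\emph{Step 4: the units, and the lift to $P$.} Let $Y_\xi$ be the unit adjoined to $C_\xi$ by (I) when the row treated is $(1)$. There are $\aleph_1$ such indices $\xi$. A non-maximal prime $\q$ of $A^+$ is generated by an ideal $J$ of some $C_\alpha$. Choose $\m\in\Lambda$ containing $\q$, and a minimal prime $\mathfrak Q$ of $\q\widehat{A_\m}$. It lies over $\q$, so it is not maximal. For $\alpha\le\xi<\zeta$, the monic polynomial $Y_\zeta-Y_\xi$ is a non-zerodivisor on $(C_\zeta/J)[Y_\zeta]$. By (i) it is a non-zerodivisor on the artinian ring $(\widehat{A_\m}/\q\widehat{A_\m})_{\mathfrak Q}$, and hence it is not in $\q$. So only countably many $Y_\xi$ take a given value at $\q$. The $Y_\xi$ therefore form an $\aleph_1$-large set over $\Spec A^+\setminus\Lambda$.

Lift the coefficients $b$ and $a_i$ of all the substitutions (II) to $P$, form the corresponding limit of polynomial rings over $P$, and localize. This gives a flat $P$-algebra with reduction $A^+$ modulo $\n$. Let $P'$ be its $\n$-adic completion. It is noetherian because $A^+$ is, and flat over $P$ by the local criterion for flatness. It is a regular domain because $\n P'$ lies in its Jacobson radical, is generated by a regular sequence, and has a regular domain as quotient. Let $\Gamma$ consist of lifts of the $Y_\xi$.
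\end{proof}

We can now prove the main result.

\begin{theorem}\label{Thm:main}
Let $(Q,\n,k)$ be a regular local ring, and let $R$ be its quotient by a regular sequence in $\n^2$. Assume that $Q$ is complete, or that $Q$ is henselian and $|Q|=|k|>\aleph_0$. For a thick subcategory $\cT$ of $\sing(R)$, the following are equivalent.
\begin{enumerate}
\item $\cT\simeq\HMF(S,x)$ for some commutative ring $S$ and some $x\in S$.
\item Every object of $\cT$ has complexity at most one.
\item $\cT\simeq\HMF(S,x)\simeq\sing(S/(x))$ for some regular domain $S$ and some nonzero $x\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1). If (1) holds, then $\Sigma^2M\cong M$ for all $M\in\cT$, so the Betti numbers of $M$ are bounded.

Assume (2). Since $\cT$ is idempotent complete, it suffices to establish the first equivalence in (3). If $\cT=0$, take a discrete valuation ring and a uniformizer. Otherwise, use Lemma \ref{Lem:embed} to regard $\cT$ as a thick subcategory of $\HMF(P,w)$. By (S3) it equals $\HMF_Z(P,w)$, where $Z$ is the union of the supports of its objects. Choose a countable subring $Q_0\subseteq Q$ over which $Q$ is faithfully flat, and which has an ideal $\fa$ with $\fa Q=\n$. Then $Q_0[x]\to P$ is flat. If $|Q|=|k|>\aleph_0$, Theorem \ref{Thm:descent} applies with $\kappa=|k|$ and finishes the proof.

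Now let $Q$ be complete. We apply Theorem \ref{Thm:descent} twice, first to remove unwanted points in the closed fibre and then to remove the others.

\emph{Step 1: the closed fibre.} For $E\in\cT$, the ring $P/\operatorname{ann}\End(E)$ is finite over $Q$. So $\Lambda=Z\cap V(\n P)$ is a nonempty set of maximal ideals. Take $P'$, $\mu$ and $\Gamma$ as constructed in Proposition \ref{Prop:enlarge}. Let $\mathcal C\subseteq\HMF(P',w)$ consist of the objects whose supports meet $V(\n P')$ only in $\Lambda$.

Base change maps $\cT$ to $\mathcal C$, and it is fully faithful. Indeed, a module $H$ of morphisms in $\cT$ is finite over $Q$, and each $H/\n^jH$ has finite length and support in $\Lambda$. Hence $H\to H\otimes_PP'$ is bijective modulo every $\n^j$, and both modules are $\n$-adically complete.

Choose a subring $P_1\subseteq P'$ of cardinality $\mu$, over which $P'$ is faithfully flat, containing $Q_0$, $w$, $\Gamma$ and representatives for $P'/\n P'$. For each matrix which is the reduction modulo $\n$ of a factorization in $\mathcal C$, we also require that one such factorization be defined over $P_1$. There are at most $\mu$ of these matrices. Note that $P_1/\fa^jP_1=P'/\fa^jP'$ for all $j$. Put
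$$Z_1=\{\p\in\Spec P_1\mid V(\p+\fa P_1)\subseteq\Lambda\}.$$
Every prime outside $Z_1$ is contained in a prime of $V(\fa P_1)\setminus\Lambda$, so $\Gamma$ is $\mu$-large over the complement of $Z_1$. This complement contains the zero ideal, and $Q_0[x]\to P_1$ is flat by descent. Theorem \ref{Thm:descent} gives a subring $S_1\subseteq P_1$. Let $B$ be its $\fa$-adic completion.

By the local criterion for flatness, $B\to P'$ is faithfully flat. So $B$ is a regular domain, flat over $Q_0[x]$. Proposition \ref{Prop:flat}, applied modulo each power of $\fa$, gives the following.
\begin{itemize}
\item[$(*)$] If $H$ is a finitely generated $B$-module and the support of $H\otimes_BP'$ meets $V(\n P')$ only in $\Lambda$, then $H\to H\otimes_BP'$ is bijective.
\end{itemize}

\emph{Step 2: base change is an equivalence $\HMF(B,w)\to\mathcal C$.} Let $\q\in V(\n P')\setminus\Lambda$. The derivation $S_1\to k(\q)$ from Theorem \ref{Thm:descent}(1) kills $\fa^2S_1$, so it extends to $B$. By (S2), the functor takes values in $\mathcal C$. By $(*)$ it is fully faithful.

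Let $d$ be the matrix of an object of $\mathcal C$. It has the same reduction as a factorization over $P_1$, which is supported in $Z_1$. By Theorem \ref{Thm:descent}(2) we may change bases so that $d$ is congruent modulo $\fa$ to a matrix over $B$. Suppose inductively that $d=d_j+e$, where the odd matrices $d_j$ and $e$ have entries in $B$ and $\fa^jP'$ respectively, with $j\ge1$. The matrix $d_j$ defines a factorization $\bar E$ over $B/\fa B$. Consider the complex
$$C=\mathcal Hom(\bar E,\bar E)\otimes_B\fa^jB/\fa^{j+1}B.$$
The map $C\to C\otimes_BP'$ is injective by faithful flatness, and it is a quasi-isomorphism by $(*)$. So its cokernel is acyclic. Modulo $\fa^{j+1}P'$ we have $d_je+ed_j\equiv w-d_j^2$, and the right side has entries in $B\cap\fa^jP'=\fa^jB$. Thus $e$ is a cycle in the cokernel, and therefore
$$e\equiv e'+d_jh-hd_j\pmod{\fa^{j+1}P'}$$
for an odd matrix $e'$ over $\fa^jB$ and an even matrix $h$ over $\fa^jP'$. Then $(1+h)d(1+h)^{-1}\equiv d_j+e'$ modulo $\fa^{j+1}P'$. The successive changes of basis converge, and their product conjugates $d$ into a matrix over $B$.

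\emph{Step 3: the other points.} By Steps 1 and 2, $\cT$ is equivalent to a thick subcategory of $\HMF(\Spec B,w)$ whose objects are free. By (S3) this subcategory is $\HMF_{Z_2}(B,w)$, where $Z_2$ is the union of the supports of its objects. The set $Z_2$ contains the image of $\Lambda$. By Step 2, the support of any factorization over $B$ meets $V(\fa B)$ only in that image. Hence
$$\cT\simeq\HMF_{Z_3}(B,w),\qquad Z_3=Z_2\cup V(\fa B).$$

Put $\kappa=\mu^{\aleph_0}$, so that $|B|\le\kappa$. If $k$ is countable, let $\Delta=\{0,1\}$. Otherwise let $\Delta=\Gamma\cap S_1$. This set has $\mu$ elements by Theorem \ref{Thm:descent}(3), and its differences are units in $P'$ and hence in $B$. In both cases $|\Delta|^{\aleph_0}=\kappa$. By Lemma \ref{Lem:large}, $1+\fa B$ is $\kappa$-large over the complement of $Z_3$, which contains the zero ideal. Theorem \ref{Thm:descent} now gives a regular domain $S\subseteq B$ with $\HMF(S,w)\simeq\cT$.
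\end{proof}

A projective variety which avoids a hyperplane is finite. So the theorem applies to the categories of \cite{BJ} and to all their thick subcategories. For the categories of \cite{BJ} with $c\ge2$, no ring $S$ as in (3) is excellent. Otherwise the singular locus of $S/(x)$ would be closed, and by (S3) a single object would generate $\cT$. All varieties in $\cT$ would then lie in one finite set. But every closed point outside the hyperplane occurs as a variety, by \cite[Theorem 5]{BW2}.

\begin{corollary}\label{Cor:local}
Let $R$ be as in \emph{Theorem \ref{Thm:main}}. A nonzero thick subcategory $\cT\subseteq\sing(R)$ is equivalent to $\HMF(S,x)$, with $S$ regular local and $x\ne0$, if and only if the union of the varieties of its objects is a single point.
\end{corollary}

\begin{proof}
Suppose that the union is a point, and take $S$ and $x$ as in Theorem \ref{Thm:main}(3). No two nonzero objects of $\cT$ are orthogonal in all degrees, whereas the residue fields at two singular closed points of $S/(x)$ would be. So there is exactly one such point $\m$. Modules of morphisms in $\sing(S/(x))$ are supported at no other maximal ideal, so localization at $\m$ is fully faithful. It is essentially surjective because every finitely generated $S_\m/(x)$-module is the localization of a finitely generated module.

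Conversely, let $S$ be regular local. For nonzero $E,F\in\HMF(S,x)$, chosen without contractible summands, $\mathcal Hom(E,F)$ is a nonzero minimal complex of free modules. It is not acyclic, since $S$ is regular. So any two indecomposable objects of $\cT$ have intersecting supports, and hence intersecting varieties. These varieties are points, by Theorem \ref{Thm:main} and Lemma \ref{Lem:embed}.
\end{proof}

We turn to arbitrary complexity, and no longer assume that $Q$ is henselian. The hypotheses of the next theorem hold whenever $k=\mathbb C$, since $|Q|\le|k|^{\aleph_0}$. We do not know whether they can be removed.

\begin{theorem}\label{Thm:all}
Assume that $Q$ contains a field and that $|Q|=|k|>\aleph_0$. For every thick subcategory $\cT\subseteq\sing(R)$ there are a regular integral noetherian scheme $X'$, of dimension at most $\dim Q+c-1$, and a nonzero section $x$ of an ample line bundle on $X'$, such that
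$$\cT\simeq\HMF(X',x).$$
If the varieties of the objects of $\cT$ avoid a fixed hyperplane of $\PP^{c-1}_k$, then also $\cT\simeq\sing(S/(x))$ for a regular domain $S$ and a nonzero $x\in S$.
\end{theorem}

\begin{proof}
Let $X=\PP_Q^{c-1}$, and let $A$ be the prime field of $Q$. The ring $Q$ is flat over its polynomial subring $A[t]=A[t_1,\dots,t_c]$. The morphism $\PP^{c-1}_{A[t]}\to X_0$ defined by $\omega$ is the surjection of vector bundles $\cO^c\to\cO(1)$ on $\PP_A^{c-1}$, so it is flat. Thus (H1) holds. By (S3), $\cT\simeq\HMF_Z(X,\omega)$ for some $Z$ as in (H2), and (H3) holds with $\kappa=|k|$. Since $\cO(1)$ generates the Picard group of $X$, Theorem \ref{Thm:descent} gives the first assertion.

For the second, change the generators $t_i$ so that the hyperplane is $T_1=0$. By properness, $Z$ lies in the chart $T_1\ne0$. Hence all factorizations on $X'$ are supported in the corresponding chart $\Spec S$, and restriction to $\HMF(\Spec S,x)\simeq\sing(S/(x))$ is fully faithful by (S1). A finitely generated $S/(x)$-module $M$ extends to a coherent sheaf on the zero scheme of $x$. A high even syzygy of this sheaf, in a resolution by vector bundles, is maximal Cohen--Macaulay. It is therefore the cokernel of a factorization on $X'$; see \cite[Section 1]{BW1}. By two-periodicity, its restriction is isomorphic to $M$ in $\sing(S/(x))$.
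\end{proof}

Finally, condition (2) of Theorem \ref{Thm:main} does not imply (1) for non-henselian rings, even for a local ring of a curve over $\mathbb C$.

\begin{example}\label{Ex}
Let $Q=\mathbb C[s,a,b]_{(s,a,b)}$ and $R=Q/(a^2,b^2)$, and let $\cT$ consist of all objects of complexity at most one. We show that there is no natural isomorphism from the identity of $\cT$ to $\Sigma^2$. In particular, $\cT$ is not equivalent to $\HMF(S,x)$ for any ring $S$.

Identify $\sing(R)$ with $\sing(Y)$, where $Y\subseteq\PP^1_Q$ is the zero scheme of $\omega=a\cdot aT_1+b\cdot bT_2$. It contains $L=\PP^1_A$, where $A=Q/(a,b)=\mathbb C[s]_{(s)}$. The Koszul factorization for this expression of $\omega$ restricts to an acyclic complex $K$ of rank two bundles on $Y$. We have $\Sigma^2K=K(1)$, and the differentials of $K$ vanish on $L$. The functor $\mathcal H^0(K\otimes-)$ kills perfect complexes, so it is defined on $\sing(Y)$.

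If $C\subseteq L$ is a closed subscheme which is finite over $A$, then $\cO_C$ belongs to $\cT$. Our functor sends $\cO_C$ to $K^0|_C$ and $\Sigma^2\cO_C$ to $K^0(1)|_C$. Suppose that a natural isomorphism exists. Taking determinants, we obtain nowhere vanishing sections $\delta_C$ of $\cO_C(2)$, compatible with restriction to closed subschemes.

Let $p\in L$ be a closed point, and let $T$ be a coordinate on $\PP^1_{\mathbb C}$ vanishing at $p$. The infinitesimal neighbourhoods of $p$ give a unit $\delta_p\in\mathbb C[[s,T]]$. Write $\delta_p(s,\lambda s)=\sum c_n(\lambda)s^n$, with polynomials $c_n$. Compatibility with the curve $T=\lambda s$ shows that this series is rational for every $\lambda\in\mathbb C$. As $\mathbb C$ is uncountable, there is an $N$ such that, for infinitely many $\lambda$, it is a quotient of polynomials of degree at most $N$. The matrix $(c_{n-j})_{n>N,\,0\le j\le N}$ has dependent columns at these values of $\lambda$, and hence over $\mathbb C(\lambda)$. So the product of $\delta_p(s,\lambda s)$ with some nonzero element of $\mathbb C[\lambda,s]$ is a polynomial. Thus $\delta_p$ is a rational function of $s$ and $T$. By faithful flatness of completion it is a unit of $\cO_{L,p}$.

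We may therefore view each $\delta_p$ as a rational section of $\cO_L(2)$. Given closed points $p\ne p'$, choose $T$ with values $0$ and $1$ at them. For $\lambda\ne0$, the curve $C$ defined by $T(T-1)=\lambda s$ is integral, is finite over $A$, and passes through both points. Both $\delta_p$ and $\delta_{p'}$ restrict to $\delta_C$ at its generic point. As there are infinitely many such curves, $\delta_p=\delta_{p'}$. So the $\delta_p$ define a nowhere vanishing global section of $\cO_L(2)$, which is impossible.
\end{example}

\end{document}
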